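\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand\L{\mathcal L}
\newcommand\R{\mathbb R}
\DeclareMathOperator\tow{tow}
\DeclareMathOperator\sgn{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Entropy and the Index of Self-Shrinking Tori]{Entropy and the Index of Rotationally Symmetric Self-Shrinking Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow, self-shrinkers, Morse index, entropy}
\subjclass[2020]{53E10, 53C22}

\begin{document}

\begin{abstract}
The index of a self-shrinker counts the unstable directions of the corresponding singularity of mean curvature flow. For immersed rotationally symmetric self-shrinking tori in $\R^3$, Berchenko-Kogan bounded the index in terms of the entropy, the distance to the axis, and the outer radius.

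We determine the index of every such torus up to absolute constants: it is comparable to the sum of the radii of the outer equators. We then prove that the entropy alone bounds both the diameter and the index. This bound cannot be expressed with a fixed number of exponentials, since we construct tori of entropy $4N+O(1)$ whose index exceeds a tower of $N-O(1)$ exponentials.
\end{abstract}

\maketitle

\section{Introduction}
Singularities of mean curvature flow are modeled on \emph{self-shrinkers}, the critical points of Huisken's Gaussian area $F$ \cite{h90}. The value of $F$ on a self-shrinker $\Sigma$ is its \emph{entropy}. Colding and Minicozzi \cite{cm12} showed that nearly all self-shrinkers are unstable, even after one discounts translations and dilations. The number of remaining unstable directions is the \emph{index} $i(\Sigma)$.

Entropy and index both measure how complicated a singularity is, and one would like to know whether the first controls the second. For minimal surfaces in a compact manifold, Ejiri and Micallef \cite{em08} bound the index linearly in the area and the genus. Self-shrinkers are minimal for a metric that degenerates at infinity, so their theorem does not apply.

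We study this question for immersed rotationally symmetric tori in $\R^3$. Angenent \cite{a92} found an embedded example, and Drugan and Kleene \cite{dk17} found infinitely many immersed ones. Liu \cite{l16} proved that they all have $i(\Sigma)\ge3$, and Berchenko-Kogan \cite{bk20} proved
\begin{equation}\label{eq:bk}
\frac{3\sqrt{2e}}\pi F(\Sigma)-7<i(\Sigma)<\frac2\pi\frac{F(\Sigma)}{r_{\min}}e^{R^2/4}\left(3+\frac1{r_{\min}}+2R\right)+2R-1,
\end{equation}
where $r_{\min}$ is the distance from $\Sigma$ to the axis and $R=\max_\Sigma|x|$.

Later improvements concern embedded surfaces. Ma, Muhammad, and M{\o}ller \cite{mmm22}, following work of Mramor \cite{m20}, proved a compactness theorem for them and deduced a uniform index bound. Very recently, Duan \cite{d26} and Perdomo and Wei \cite{pw26} proved that Angenent's torus is the only embedded example. For immersed tori, we know of no improvement of \eqref{eq:bk}.

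\subsection{Main results}
From now on, \emph{torus} means an immersed rotationally symmetric self-shrinking torus in $\R^3$. An \emph{equator} is a circle of latitude at which the distance $r$ to the axis has a local maximum. Our first result gives matching upper and lower bounds.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ with the following property. If the equators of a torus $\Sigma$ have radii $\rho_1,\dotsc,\rho_n$, then
\[
c\,(\rho_1+\dots+\rho_n)\le i(\Sigma)\le C\,(\rho_1+\dots+\rho_n),\qquad cF(\Sigma)\le n\le CF(\Sigma).
\]
In particular, with $r_{\max}=\max_\Sigma r$ and after adjusting the constants,
\[
c\,\bigl(F(\Sigma)+r_{\max}\bigr)\le i(\Sigma)\le C\,F(\Sigma)\,r_{\max}.
\]
\end{theorem}

Thus $r_{\min}$ can be removed from \eqref{eq:bk}, and the dependence on the radius becomes linear. We do not optimize the constants. Our second result removes the radius as well.

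\begin{theorem}\label{thm:entropy}
For every $\Lambda$, all tori with $F(\Sigma)\le\Lambda$ lie in a common ball. Consequently,
\[
I(\Lambda):=\sup\{i(\Sigma)\mid F(\Sigma)\le\Lambda\}<\infty.
\]
\end{theorem}

By analogy with \cite{em08}, one might expect $I$ to grow linearly. This is very far from true. Let $\tow(0)=1$ and $\tow(j+1)=e^{\tow(j)}$.

\begin{theorem}\label{thm:tower}
There is an integer $C$ such that for every large $N$ there is a torus $\Sigma_N$ with
\[
|F(\Sigma_N)-4N|\le C,\qquad r_{\max}\ge\tow(N-C),\qquad i(\Sigma_N)\ge\tow(N-C).
\]
\end{theorem}

Our bound on $I(\Lambda)$ from above is not effective, and we do not know whether a tower is the true rate of growth. Theorem \ref{thm:tower} uses the uniqueness theorem from the preprints \cite{d26,pw26}; the other two theorems do not.

\subsection{Outline of this paper}
Section \ref{sec:prelim} recasts the problem in terms of geodesics in a half-plane. In Section \ref{sec:index}, we prove Theorem \ref{thm:sharp} by Sturm theory, starting from the formula for the stability operator in \cite{bk20}. Section \ref{sec:ends} describes how a geodesic turns back near the axis or near infinity. In Section \ref{sec:entropy}, we combine this description with real analyticity to prove Theorem \ref{thm:entropy}. In Section \ref{sec:tower}, we prove Theorem \ref{thm:tower}. There we shoot geodesics near the plane, as in \cite{dk17}, and use a comparison argument adapted from \cite{d26} to control when they close up. Section \ref{sec:future} lists some open questions.

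\section{Preliminaries}\label{sec:prelim}
Positive constants $c$ and $C$ may change from line to line. We write $A\asymp B$ if $c\le A/B\le C$, so in particular $A$ and $B$ have the same sign.

\subsection{Cross-sections as geodesics}
A torus $\Sigma$ is swept out by a closed curve $\Gamma$ in the half-plane $\{x=(r,z)\mid r>0\}$. This curve is a geodesic of the metric
\[
\sigma^2(dr^2+dz^2),\qquad\sigma=\tfrac12re^{-|x|^2/4},
\]
and $F(\Sigma)$ is its length \cite{a92,bk20}. \emph{Length} refers to this metric unless we say otherwise. Primes denote derivatives with respect to Euclidean arclength $s$ or, for a graph, with respect to the independent variable. We write $T=x'$.

Put $\L w=\sigma^{-1}(\sigma w')'$ and $m(r)=\frac1r-\frac r2$. The geodesic equation is $(\sigma T)'=\nabla\sigma$, which gives
\begin{equation}\label{eq:L}
\L r=m(r),\qquad\L z=-\tfrac12z,\qquad\L|x|^2=4-|x|^2.
\end{equation}
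For a graph $z=g(r)$ with $\theta=\arctan g'$, and for a graph $r=u(z)$ with $\varphi=\arctan u'$, the equation reads
\begin{align}
\theta'&=-m\tan\theta-\tfrac12g,&\theta''&=-m\sec^2\theta\,\theta'+r^{-2}\tan\theta,\label{eq:rgraph}\\
\varphi'&=\tfrac z2\tan\varphi+m(u),&\varphi''&=\tfrac z2\sec^2\varphi\,\varphi'-u^{-2}\tan\varphi.\label{eq:zgraph}
\end{align}

The lines $z=0$ and $r=\sqrt2$ are geodesics, called the \emph{plane} and the \emph{cylinder}. The plane has length $1$, and reflection across it is an isometry. On any geodesic other than the cylinder, \eqref{eq:L} shows that the critical points of $r$ are nondegenerate. The maxima are the equators and lie in $r>\sqrt2$. The minima, which we call \emph{necks}, lie in $r<\sqrt2$. Likewise, every critical point of $|x|$ in $|x|>2$ is a nondegenerate maximum.

We quote two facts from the literature.

\begin{proposition}[{\cite[Section 2]{dk17}, \cite[Theorem 3]{km14}}]\label{prop:dk}
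Every geodesic other than the plane and the cylinder is a union of maximal graphs over the $z$-axis, each meeting $z=0$ exactly once. If the geodesic does not continue past one end of such a graph, then that end either meets the axis $r=0$ orthogonally or is $C^1$-asymptotic to a ray from the origin into $r>0$.
\end{proposition}

We call these two kinds of ends \emph{caps} and \emph{cones}. The plane has one of each.

\begin{proposition}\label{prop:angenent}
Every simple closed geodesic has length less than $2$.
\end{proposition}

Indeed, Drugan and Nguyen \cite[Theorem 1]{dn18} construct a simple closed geodesic shorter than the doubled plane, and by \cite[Theorem 1]{d26} or \cite[Theorem 1.2]{pw26} there is only one simple closed geodesic. Numerically, its length is about $1.85122$ \cite{bk19}.

\subsection{The stability operator}
Liu \cite{l16} splits the stability operator into Fourier components $L_k$. If $i_k$ is the number of negative eigenvalues of $L_k$, then
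\begin{equation}\label{eq:sum}
i(\Sigma)=i_0+2\sum_{k\ge1}i_k-4.
\end{equation}
By \cite[Section 3]{bk20}, $i_k$ is the index of the quadratic form
\[
Q_k(\eta)=\int_\Gamma\bigl(\eta'^2-V_k\eta^2\bigr)\sigma^{-1}\,ds,\qquad V_k=1+\frac{1-k^2}{r^2}.
\]
The associated equation is
\begin{equation}\label{eq:sturm}
\sigma(\eta'/\sigma)'+V\eta=0
\end{equation}
with $V=V_k$. For $k=0$ it is the Jacobi equation, with $\eta/\sigma$ the Euclidean normal displacement. Differentiating \eqref{eq:L}, we see that $\sigma r'$ solves \eqref{eq:sturm} with $V=\frac12+r^{-2}$, and that $\sigma(|x|^2)'$ solves it with $V=1$.

Cut $\Gamma$ at a point, and take a nonzero solution with $V=V_k$ that vanishes at the initial point of the resulting interval. By Sturm's oscillation theorem, $i_k$ is at most the number of zeros of this solution, counting the initial one.

\subsection{Nodal arcs}
\begin{lemma}\label{lem:nodal}
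For each $\lambda>0$ there are $c>0$ and a compact subset $K$ of the half-plane with the following property. Suppose that $w\not\equiv0$ vanishes at both ends of a geodesic segment $J$ and that $\int_Jw'^2\sigma\le\lambda\int_Jw^2\sigma$. Then $J$ meets $K$ and has length at least $c$.
\end{lemma}
\begin{proof}
Normalize $\int w^2\sigma=1$. Integrating the third and first equations of \eqref{eq:L} against $w^2\sigma$ gives
\begin{align*}
\int w^2(|x|^2-4)\sigma&=4\int ww'\langle x,T\rangle\sigma\le\frac12\int w^2|x|^2\sigma+8\lambda,\\
\int\frac{w^2}r\sigma&=\int\Bigl(\frac r2w^2-2ww'r'\Bigr)\sigma.
\end{align*}
So $\int w^2(|x|^2+r^{-1})\sigma\le C$, and at least half of $\int w^2\sigma$ comes from a fixed compact set $K$. Near $K$ the weight $\sigma$ is bounded below. The one-dimensional Sobolev inequality, applied to $w$ extended by zero, therefore gives $|w|\le C$ on $J\cap K$. Hence $\frac12\le C^2\int_J\sigma$.
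\end{proof}

The lemma applies to the nodal arcs of $z$. So every closed geodesic meets a fixed compact set. Also, by Proposition \ref{prop:dk}, a maximal geodesic of finite length is either the cylinder or has two ends, each a cap or a cone.

\section{Index bounds}\label{sec:index}
In this section $\Gamma$ is a closed geodesic of length $F$ with equators of radii $\rho_1,\dotsc,\rho_n$. All constants are absolute.

\begin{proposition}\label{prop:i0}
We have $n\asymp F$ and $2n\le i_0\le CF$.
\end{proposition}
\begin{proof}
The function $w=r-\sqrt2$ satisfies $\L w=-\bigl(\frac12+\frac1{\sqrt2r}\bigr)w$. Each equator lies in its own component of $\{w>0\}$, to which Lemma \ref{lem:nodal} applies with $\lambda=1$. Hence $n\le CF$.

With respect to $\sigma$-arclength, $\eta=\sigma r'$ satisfies $\ddot\eta+\sigma^{-2}(\frac12+r^{-2})\eta=0$. Since $\sigma^2\le\frac1{2e}$, consecutive zeros of $\eta$ are at most $\pi/\sqrt e$ apart. Hence $n\ge cF$. Since $V_0>\frac12+r^{-2}$, the restrictions of $\eta$ to its $2n$ nodal arcs span a space on which $Q_0$ is negative. Hence $i_0\ge2n$.

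For the upper bound, we count the zeros of a solution $\eta$ with $V=V_0$. The set $\{r<\frac12\}$ has at most $n$ components, each made of two graphs $z=g(r)$. On such a graph, $\zeta=\eta/(\sigma\cos\theta)$ solves the linearization of \eqref{eq:rgraph}, namely
\[
\zeta'=\sec^2\theta\,\chi,\qquad\chi'=-m\sec^2\theta\,\chi-\tfrac12\zeta.
\]
With $W=-\zeta-2m\chi$, this becomes
\[
\chi'=-m\tan^2\theta\,\chi+\tfrac12W,\qquad W'=\bigl((2m^2-1)\tan^2\theta+2r^{-2}\bigr)\chi-mW.
\]
The off-diagonal coefficients are positive for $r<\frac12$. Just after a zero of $\chi$, the functions $\chi$ and $W$ have the same sign, and they keep it. So $\chi$ has at most one zero on the graph, and $\zeta$ has at most two. This accounts for at most $Cn$ zeros of $\eta$.

On a component of $\{r\ge\frac12\}$, the zeros of $\eta$ are separated by zeros of $w=\eta'/\sigma$, and $(\sigma w'/V_0)'=-\sigma w$. As $V_0\le5$ there, Lemma \ref{lem:nodal} applies to the nodal arcs of $w$ with $\lambda=5$. Altogether, $\eta$ has at most $C(n+F)$ zeros.
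\end{proof}

\begin{proposition}\label{prop:ik}
There is a constant $C_1$ such that
\[
i_k\le C\,\#\{j\mid\rho_j>k-1\}\quad(k\ge3),\qquad i_k\ge\#\{j\mid\rho_j\ge C_1k\}\quad(k\ge1).
\]
\end{proposition}
\begin{proof}
Let $k\ge3$. Where $r\le k-1$ we have $V_k\le0$, so a solution of \eqref{eq:sturm} has at most one zero on each component of that set. If that set is all of $\Gamma$, then $i_k=0$. Each component of $\{r>k-1\}$ contains exactly one equator. It lies in $|x|>2$, so $\sigma(|x|^2)'$ vanishes at most once on it. Since $V_k<1$, Sturm comparison allows at most two zeros there. This proves the upper bound.

For the lower bound, consider an equator $x_0$ of radius $\rho\ge C_1k$, placed at $s=0$, and the arc $|s|\le1$ around it. For large $C_1$, the arcs of different equators are disjoint and $V_k\ge\frac12$ on them. So it suffices to find $\eta$ supported in this arc with $Q_k(\eta)<0$.

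Put $f=-\log\sigma$ and $G=|\nabla f(x_0)|$, and let $\chi$ be the angle from $\nabla f(x_0)$ to $T$. Since $|\nabla^2f|\le1$ for $r\ge\sqrt2$, on our arc we have
\[
|\chi'-G\sin\chi|\le1,\qquad|f'-G\cos\chi|\le1.
\]
At $s=0$ we have $G|\sin\chi|=|m(\rho)|\ge\rho/4$, which is large. By symmetry, assume $0<\chi(0)<\pi$. In the range $G\sin\chi\ge2$ we have $\chi'\ge\frac G2\sin\chi$, so $\chi$ crosses this range within a distance $s_0=CG^{-1}\log G$. Thus $\chi$ stays within $\arcsin(2/G)$ of $\pi$ for $s\ge s_0$, and within $\arcsin(2/G)$ of $0$ for $s\le-s_0$.

It follows that $f\le f(x_0)-G/5$ for $\frac12\le|s|\le1$, while $|f'|\le2G$ throughout. Take $\eta=\min(1,2-2|s|)$. Then
\[
Q_k(\eta)\le e^{f(x_0)}\bigl(4e^{-G/5}-cG^{-1}\bigr)<0
\]
if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $E=\sum_j\rho_j$, so $E\ge\sqrt2n$. Since $i_2\le i_1\le i_0$, formula \eqref{eq:sum} and the two propositions give
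\[
i(\Sigma)\le C(F+E)\le CE,\qquad i(\Sigma)+4\ge2n+2\sum_j\lfloor\rho_j/C_1\rfloor\ge2E/C_1.
\]
Liu's bound $i(\Sigma)\ge3$ absorbs the additive constant. The last assertion of the theorem follows from $\max(\sqrt2n,r_{\max})\le E\le nr_{\max}$.
\end{proof}

\section{Geodesics near the axis and near infinity}\label{sec:ends}
One system of equations describes both regions. We use two kinds of charts, with $t=0$ on the boundary of the chart and $t\to\infty$ at the axis or at infinity.
\begin{itemize}
\item In an \emph{axis chart} $\{r\le r_*\}$, let $e^{-t}$ be proportional to $re^{-r^2/4}$. Put $q=z$, $p=z'$, $b=1/m(r)$, and $a(q)=q/2$.
\item In a \emph{cone chart} $\{|x|\ge R_*\}$, let $e^{-t}$ be proportional to $|x|^2e^{-|x|^2/4}$. Put $q=\arctan(z/r)$, $p=|x|q'$, $b=2/(|x|^2-4)$, and $a(q)=\tan q$.
\end{itemize}
In both cases $p$ is the component of $T$ along the level sets of $t$. On an arc oriented so that $t$ increases, with a dot denoting $d/dt$, the geodesic equation becomes
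\begin{equation}\label{eq:system}
\dot q=\frac{b\,p}{\sqrt{1-p^2}},\qquad\dot p=p-b\,a(q)\sqrt{1-p^2}.
\end{equation}
The function $b(t)$ is positive and decreasing. We have $b\asymp e^{-t}$ in an axis chart and $b\asymp(1+t)^{-1}$ in a cone chart. So, for large $\tau$,
\begin{equation}\label{eq:D}
D(\tau):=\int_0^\tau b(t)e^{t-\tau}\,dt\asymp\begin{cases}\tau e^{-\tau}&\text{in an axis chart,}\\1/\tau&\text{in a cone chart.}\end{cases}
\end{equation}

Fix a value $q_0$, and $d>0$ such that $a$ is holomorphic and bounded on the complex disc $|q-q_0|<5d$. We choose $r_*$ so small, or $R_*$ so large, that $\epsilon=b(0)+\int_0^\infty b^2$ is as small as we need. The constants in the next two proofs do not depend on $\epsilon$.

\subsection{Caps and cones}
The following lemma is a variant of the fixed point argument of Kleene and M{\o}ller \cite{km14}. What matters for us is analyticity.

\begin{lemma}\label{lem:ends}
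For $|\alpha-q_0|\le2d$, system \eqref{eq:system} has a solution $(q_\alpha,p_\alpha)$ on $[0,\infty)$, real analytic in $\alpha$, with
\[
|p_\alpha|\le Cb,\qquad|q_\alpha(t)-\alpha|+|\partial_\alpha q_\alpha(t)-1|\le C\int_t^\infty b^2.
\]
\end{lemma}
\begin{proof}
For complex $\alpha$ with $|\alpha-q_0|<3d$, we solve
\[
p(t)=\int_t^\infty e^{t-s}b\,a(q)\sqrt{1-p^2}\,ds,\qquad q(t)=\alpha-\int_t^\infty\frac{b\,p}{\sqrt{1-p^2}}\,ds
\]
among complex functions with $|q-\alpha|\le d$ and $|p|\le2b\sup|a|$. The right-hand sides preserve this set. Changing $q$ by at most $\delta_1$ and $p$ by at most $\delta_2b$ changes the new $p$ by at most $C(\delta_1+\epsilon\delta_2)b$ and the new $q$ by at most $C\epsilon\delta_2$. So we have a contraction for the norm $\sup|q|+\sqrt\epsilon\sup|p/b|$. Its fixed point is holomorphic in $\alpha$ and real for real $\alpha$. Cauchy's estimate bounds $\partial_\alpha q_\alpha-1$.
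\end{proof}

For a solution entering the chart, define its \emph{position} $\alpha$ and \emph{defect} $\beta$ by
\[
q_\alpha(0)=q(0),\qquad\beta=p(0)-p_\alpha(0).
\]
These are analytic coordinates on the initial data.

\subsection{Turning back}
\begin{lemma}\label{lem:turn}
\begin{enumerate}
\item[(a)] If $|\alpha-q_0|\le d$ and $0<|\beta|\le\frac14$, then the solution reaches $p=\sgn\beta$ at a time $\tau$ with $e^{-\tau}\asymp|\beta|$. If $\tau$ is large, then
\[
q(\tau)-q_\alpha(\tau)\asymp(\sgn\beta)D(\tau),\qquad|q-q_\alpha|\le CD(\tau)\text{ on }[0,\tau].
\]
\item[(b)] Suppose that a geodesic is tangent to the level set $t=\tau$, with $\tau$ large, at a point where $q$ is close to $q_0$. Then both arcs leaving this point reach $t=0$. Oriented toward the point, both are as in \textup{(a)}, and their coordinates $(\alpha,\beta)$ and $(\tilde\alpha,\tilde\beta)$ satisfy
\[
\tilde\be\asymp-\beta,\qquad\tilde\alpha-\alpha\asymp(\sgn\beta)D(\tau).
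\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Say $\beta>0$, and put $X=q-q_\alpha$ and $Y=p-p_\alpha$. As long as $|p|\le\frac12$ and $|X|\le d$, we have
\[
\dot X=c_1bY\ \text{ with }1\le c_1\le2,\qquad\dot Y=Y+O\bigl(b|X|+b^2|Y|+bY^2\bigr).
\]
While $0\le X\le Y$, this gives $\dot Y\ge Y/2$, and hence
\begin{equation}\label{eq:XY}
X(t)\le2Y(t)\int_0^tb(s)e^{(s-t)/2}\,ds\le4\epsilon Y(t).
\end{equation}
So these inequalities persist until $p=\frac12$, which happens at a finite time $\tau_1$. On $[0,\tau_1]$ we have $\dot Y/Y=1+O(bX/Y+b^2+bY)$. The error has integral $O(\epsilon)$, by \eqref{eq:XY} and the monotonicity of $b$. Therefore $Y\asymp\beta e^t$, which gives $e^{-\tau_1}\asymp\beta$ and $X(\tau_1)\asymp D(\tau_1)$.

For $\frac12\le p<1$ we have $\dot p\ge\frac14$. So $p$ reaches $1$ at a time $\tau\le\tau_1+2$. Meanwhile $X$ keeps increasing, by at most
\[
Cb(\tau_1)\int_{1/2}^1\frac{dp}{\sqrt{1-p^2}}\le CD(\tau_1).
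\]
Finally, $D(\tau)\asymp D(\tau_1)$.

(b) The point is a nondegenerate maximum of $t$, so the two arcs are solutions with $p(\tau)=1$ and $p(\tau)=-1$. Follow either one backward. Where $|p|\ge\frac12$, it decreases at rate at least $\frac14$. The second equation of \eqref{eq:system} gives $|p(t)|\le e^{t-\tau}+Cb(t)$, and then the first gives $|q(t)-q(\tau)|\le C(D(\tau)+\epsilon)$. So the arc reaches $t=0$ with coordinates in the range of (a), and its defect is nonzero because it turns.

By (a), the two defects have opposite signs and size $\asymp e^{-\tau}$. Subtracting the two estimates for $q(\tau)$ gives $q_{\tilde\alpha}(\tau)-q_\alpha(\tau)\asymp(\sgn\beta)D(\tau)$. The claim follows because $\partial_\alpha q_\alpha\asymp1$.
\end{proof}

By (a), the caps and cones with limit near $q_0$ are exactly the solutions with $\beta=0$. By (b) and \eqref{eq:D}, a geodesic with small nonzero defect turns around and comes back with
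\begin{equation}\label{eq:shift}
\tilde\beta\asymp-\beta,\qquad\tilde\alpha-\alpha\asymp\begin{cases}\beta\log(1/|\beta|)&\text{in an axis chart,}\\(\sgn\beta)/\log(1/|\beta|)&\text{in a cone chart.}\end{cases}
\end{equation}
At the turning point, $r\asymp|\beta|$ in the first case and $|x|^2\asymp\log(1/|\beta|)$ in the second.

\subsection{Strands}
Let $\gamma$ be a maximal geodesic of finite length other than the cylinder. Fix a chart at each end. A \emph{strand} is a geodesic segment close to the part of $\gamma$ between the two charts. It has coordinates $(\alpha_1,\beta_1)$ at one end and $(\alpha_2,\beta_2)$ at the other, which we translate so that all four vanish for $\gamma$. The map $(\alpha_1,\beta_1)\mapsto(\alpha_2,\beta_2)$ is an analytic local diffeomorphism.

\begin{lemma}\label{lem:plane}
Let $\gamma$ be the plane, with the cone as its first end. At $\gamma$, we have $\partial\beta_2/\partial\alpha_1<0$ with $\beta_1$ fixed, and $\partial\beta_1/\partial\alpha_2<0$ with $\beta_2$ fixed.
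\end{lemma}
\begin{proof}
The linearization of \eqref{eq:rgraph} is $\zeta''+m\zeta'+\frac12\zeta=0$. Differentiating the families of cones and caps gives solutions $\zeta_1$ and $\zeta_2$, positive in their respective charts, with $\zeta_1/r\to1$ at infinity and $\zeta_2(0)=1$.

The coefficients of $\zeta_2=\sum c_jr^{2j}$ satisfy $(2j+2)^2c_{j+1}=(j-\frac12)c_j$, so $c_j<0$ for $j\ge1$. Hence $\zeta_2/\zeta_1\to-\infty$, and the constant $re^{-r^2/4}(\zeta_2\zeta_1'-\zeta_1\zeta_2')$ is positive. The two derivatives in question are $-\zeta_2(\zeta_1/\zeta_2)'$ at $r_*$ and $\zeta_1(\zeta_2/\zeta_1)'$ at $R_*$. Both are negative.
\end{proof}

\section{A bound in terms of the entropy alone}\label{sec:entropy}
Consider a sequence $\Gamma_j$ of closed or maximal geodesics of bounded length. A maximal geodesic $\gamma$ is a \emph{limit} if, along a subsequence, unit tangent vectors of $\Gamma_j$ converge to a tangent vector of $\gamma$. We pass to subsequences without comment.

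Suppose that a limit $\gamma$ has finite length and is not the cylinder. Then $\Gamma_j$ contains a strand converging to that of $\gamma$. At each end of this strand, either the defect is zero and $\Gamma_j$ ends, or $\Gamma_j$ turns and follows another strand. By \eqref{eq:shift}, the new strand converges to that of $\gamma$ too. Strands have length bounded below, so all of $\Gamma_j$ is a \emph{chain} of boundedly many such strands, joined by turns.

\subsection{Limits with a conical end}
Suppose that the first end of $\gamma$ is a cone. Let $h(\alpha_1)$ be the value of $\beta_2$ when $\beta_1=0$. We call $\gamma$ \emph{isolated} if the analytic germ $h$ is not identically zero.

\begin{proposition}\label{prop:chain}
If the limit $\gamma$ is isolated, then for large $j$ every strand in the chain $\Gamma_j$ has $\alpha_1=\beta_1=0$. In particular, $\Gamma_j=\gamma$.
\end{proposition}
\begin{proof}
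Write $h(\alpha)=h_0\alpha^\nu+O(\alpha^{\nu+1})$ with $h_0\ne0$ and $\nu\ge1$. Let $M\to0$ be the largest value of $|\alpha_1|+|\beta_1|$ among the strands of $\Gamma_j$, and suppose $M>0$. Positions of strands differ by at most $CM$ at either end.

By \eqref{eq:shift} at the first end, every strand has $|\beta_1|\le e^{-c/M}$. So some strand has $|\alpha_1|=(1+o(1))M$, and any strand with this property has
\begin{equation}\label{eq:beta2}
\beta_2=(1+o(1))h_0\alpha_1^\nu\ne0.
\end{equation}
Fix such a strand. It is joined to another strand at the second end.

If that end is a cone, \eqref{eq:shift} gives $|\tilde\alpha_2-\alpha_2|\ge c/\log(1/M)$, which exceeds $CM$. If it is a cap, then $|\tilde\alpha_2-\alpha_2|\asymp M^\nu\log(1/M)$, which again exceeds $CM$ when $\nu=1$. In the remaining case of a cap with $\nu\ge2$, the coordinates of the two strands differ by $o(M)$. Then \eqref{eq:beta2} holds for both, so $\tilde\beta_2$ and $\beta_2$ have the same sign. This contradicts \eqref{eq:shift}.
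\end{proof}

\begin{proposition}\label{prop:isolated}
Every maximal geodesic of finite length with a conical end is isolated.
\end{proposition}
\begin{proof}
For $|\alpha|<\pi/2$, let $\gamma_\alpha$ be the maximal geodesic whose first end is the cone with angle $\alpha$. Let $U$ be the set of $\alpha$ for which $\gamma_\alpha$ has finite length and is not isolated. This set is open.

The length of $\gamma_\alpha$ is locally constant on $U$. To see this, truncate both ends at a large value of $t$ and apply the first variation formula. By Lemma \ref{lem:ends}, the boundary terms are $O((1+|x|)\sigma)$, which tends to zero at both ends.

By Lemma \ref{lem:plane}, $0\notin U$. So if $U$ is nonempty, one of its components has an endpoint $\alpha_*$ with $|\alpha_*|<\pi/2$. As $\alpha\to\alpha_*$ within this component, the $\gamma_\alpha$ have constant length and limit $\gamma_{\alpha_*}$. Hence $\gamma_{\alpha_*}$ has finite length, and it is isolated because $\alpha_*\notin U$. Proposition \ref{prop:chain} now gives $\alpha=\alpha_*$, a contradiction.
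\end{proof}

\subsection{The cylinder as a limit}
The last step of the next proof uses the well-known fact that the Jacobi field $z^2-2$ of the cylinder is obstructed at second order; see for instance \cite{cm15}.

\begin{proposition}\label{prop:cylinder}
No sequence of closed geodesics $\Gamma_j$ has the cylinder as its only limit.
\end{proposition}
\begin{proof}
Write $r=\sqrt2+v$. Where $|v|\le\frac12$, equation \eqref{eq:zgraph} reads
\[
v'=\tan\varphi,\qquad\varphi'=\tfrac z2\tan\varphi-c_1v,\qquad\tfrac12\le c_1\le2.
\]
We work in $z\ge z_0:=100$; the region $z\le-z_0$ is symmetric. Call a point of a graph \emph{steep} if $z|\varphi|>8|v|$, and \emph{flat} otherwise.

At steep points $|\varphi|'\ge\frac z4|\tan\varphi|$, so $z|\varphi|-8|v|$ increases. Hence, as $z$ increases, the flat part of a graph precedes the steep part. On the steep part, $v$ varies by at most $2\pi/z_0$ and $e^{-z^2/8}|\sin\varphi|$ is nondecreasing. On the flat part, $|v'|\le9|v|/z$.

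Suppose that the cylinder is the only limit. A \emph{sheet} is a maximal graph in $\Gamma_j$ that meets $\{|z|=z_0,\ |v|\le\frac12\}$. Sheets exist, and they converge to the cylinder on compact sets. Let $M\to0$ be the largest value of $|v(0)|+|v'(0)|$ among the sheets. Then $M>0$, and we put $Z=\log(1/M)$. Every sheet has $|v|+|v'|\le CM$ for $|z|\le z_0$, and so
\begin{equation}\label{eq:flat}
|v|\le CMZ^9\quad\text{at $z_0$ and at all flat points with $z\le Z$.}
\end{equation}
In particular, $|v|\le\frac1{10}$ as long as the sheet exists and $z\le Z$.

\emph{No sheet ends before $z=Z$.} If one does, it ends at a tangent parallel to the $r$-direction, and $\Gamma_j$ continues as a second graph. Follow this graph with $z$ decreasing. On its steep part, $v$ varies by at most $2\pi/z_0$. On its flat part $v\ne0$, and $|v|$ grows only where $v\varphi<0$. This happens on at most one interval, since $v\varphi'<0$ when $\varphi=0$. There $|\varphi|'\ge\frac z2|\tan\varphi|$, so $|v|$ grows by at most $\pi/z_0$. Thus the second graph reaches $z_0$ with $|v|\le\frac12$, and it is a sheet too.

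One of the two sheets has $v\varphi<0$ near their common endpoint. Follow it with $z$ decreasing. While $|\varphi|\ge\pi/4$ we have $|\varphi|'\le Z|\tan\varphi|$, so $|v|$ grows to at least $\pi/(4Z)$. It keeps growing until $\varphi=0$ or $z=z_0$. Either case contradicts \eqref{eq:flat}.

\emph{The obstruction.} Every sheet is now defined on $[-Z,Z]$. At steep points with $z\le Z/2$ we get $|\sin\varphi|\le e^{-3Z^2/32}\le M^2$. Together with the estimate at flat points, this gives
\[
|v|+|v'|\le CM(1+|z|)^9\qquad\text{for }|z|\le Z/2.
\]
On this interval, therefore,
\begin{equation}\label{eq:quadratic}
v''-\tfrac z2v'+v=\frac{v^2}{2\sqrt2}+O\bigl(M^3(1+|z|)^{28}\bigr).
\end{equation}
For a sheet attaining $M$, the functions $v/M$ converge to a nonzero solution of $w''-\frac z2w'+w=0$ with polynomial growth. This must be $w=w_0(z^2-2)$ with $w_0\ne0$.

Multiply \eqref{eq:quadratic} by $M^{-2}(z^2-2)e^{-z^2/4}$ and integrate over $|z|\le Z/2$. The left side reduces to boundary terms, which tend to zero. By dominated convergence, the right side tends to
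\[
\frac{w_0^2}{2\sqrt2}\int_\R(z^2-2)^3e^{-z^2/4}\,dz=\frac{128\sqrt\pi}{2\sqrt2}\,w_0^2\ne0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Suppose that closed geodesics $\Gamma_j$ have length at most $\Lambda$ and $\max_{\Gamma_j}|x|\to\infty$. They meet a fixed compact set, so limits exist. Let $\gamma$ be any limit.

If $\gamma$ had infinite length in one direction, then $\Gamma_j$ would converge uniformly to a compact part of $\gamma$, and so stay bounded. If both ends of $\gamma$ were caps, then the chains $\Gamma_j$ would again stay bounded. If $\gamma$ had a conical end, Propositions \ref{prop:chain} and \ref{prop:isolated} would give $\Gamma_j=\gamma$, which is not closed. So the cylinder is the only limit, contradicting Proposition \ref{prop:cylinder}.

The index bound now follows from Theorem \ref{thm:sharp}.
\end{proof}

\section{Tori of very large index}\label{sec:tower}
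A geodesic near the plane runs through a sequence of loops, and each loop enlarges the neck radius from $r$ to about $1/\log(1/r)$. To obtain a tower, we must show that such a geodesic can close up within a bounded number of loops after it leaves the plane.

\subsection{Tilted loops}
\begin{definition}
A \emph{loop} is a geodesic segment that runs from a neck $(r_0,z_0)$ through one equator $(\rho,z_e)$ to the next neck $(r_1,z_1)$, with $T=(0,1)$ at both necks and $T=(0,-1)$ at the equator. It is \emph{tilted} if $z_0\ge0$ and $z_e\le0\le z_1$. It is \emph{strictly tilted} if, moreover, $z_e<0<z_1$.
\end{definition}

The equator divides a loop into two halves. Critical points of $r$ are nondegenerate, so being the start of a loop is an open condition on the first neck, and the loop depends smoothly on that neck.

The inequality $S>4$ in the next proof, and its use through $u^2-2$, are taken from Duan's treatment of closed curves \cite[Section 2]{d26}.

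\begin{lemma}\label{lem:shape}
A tilted loop has the following properties.
\begin{enumerate}
\item[(a)] Its first half is a strictly concave graph over $r$, and its second half is a strictly convex one.
\item[(b)] The heights of any two points with $r\ge\sqrt2$ differ by less than $4$.
\item[(c)] Where $r\le\sqrt2$, we have $0\le z<2$ on the first half and $|z|\le2$ on the second.
\item[(d)] Everywhere $-4<z\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the first half, $\theta$ runs from $\pi/2$ to $-\pi/2$. By \eqref{eq:rgraph}, a critical point of $\theta$ is a strict local minimum if $\theta>0$ and a strict local maximum if $\theta<0$. Given the boundary values, neither can occur. A critical point with $\theta=0$ occurs only on the plane. So $\theta'<0$. Reflection handles the second half, and (a) follows.

\emph{The outer graph.} Let $z_+>0$ be the largest height on the first half, and $z_-<0$ the smallest on the second. Between these two points, the loop is a strictly concave graph $r=u(z)$ with its maximum at $z_e\le0$. Put $S=u(u-zu')$. From \eqref{eq:zgraph},
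\[
(|x|^2)''=-(1+u'^2)(S-4),\qquad S''=\tfrac z2(1+u'^2)S'+zu'u''(S-4).
\]
On $[0,z_+)$ and on $(z_-,z_e]$ we have $zu'u''\ge0$. So, on these intervals, if $S\le4$ at a point where the outward derivative of $S$ is nonpositive, then $S\le4$ all the way to $z_\pm$. This is impossible, as $S\to\infty$ there.

Since $S'(0)=u(0)u'(0)\le0$, it follows that $S>4$ on $[0,z_+)$, and in particular $u(0)>2$. On $[z_e,0]$, concavity gives $S\ge u(0)^2>4$. Then $S>4$ on $(z_-,z_e]$ as well.

On $[0,z_+)$, the function $|x|^2$ is concave with nonpositive initial slope, so it decreases. The function $H=\frac12(u\cos\varphi-z\sin\varphi)$ has derivative $-\frac14(|x|^2)'\varphi'\cos\varphi\le0$, and it tends to $z_+/2$. Hence
\[
-(\sin\varphi)'=H(1-2/S)>z_+/4.
\]
Integrating over $[0,z_+)$ gives $z_+<2$.

Next, let $J\ni0$ be the interval on which $u>\sqrt2$. There $w=u^2-2$ is positive and satisfies
\[
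w''-\tfrac z2w'+w=-u'^2(S-4)\le0.
\]
After conjugation by $e^{z^2/8}$, this implies $\int\psi'^2+(\frac{z^2}{16}-\frac54)\psi^2\ge0$ for all $\psi\in H^1_0(J)$. If $|J|\ge4$, take $\psi=\cos\frac\pi4(z-z_*)$ on a subinterval $|z-z_*|<2$ with $|z_*|\le2$. This gives $\frac{\pi^2}{16}+\frac12-\frac54\ge0$, which is false. So $|J|<4$.

\emph{The inner graph.} We use a comparison principle: no function $y>0$ on $[0,2]$ satisfies both $y'(0)\le0$ and $y''\le\frac z2y'-\frac12y$. Indeed, $e^{-z^2/4}\bigl((4-z^2)y'+2zy\bigr)$ would be nonincreasing, nonpositive at $0$, and positive at $2$.

The part of the loop after $z_-$ is a convex decreasing graph $r=\bar u(z)$ over $[z_-,z_1]$. Convexity at $z=0$ gives $\bar u(0)<\sqrt2$. By \eqref{eq:zgraph}, the function $y=-\arctan\bar u'$ satisfies the two inequalities above on $[0,z_1)$. Hence $z_1\le2$. So does $y(z)=\sqrt2-\bar u(-z)$, as long as it is defined and positive. Hence $z\ge-2$ wherever $r\le\sqrt2$ on the second half.

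On the first half, concavity and $u(0)>2$ give $z\ge0$ for $r\le\sqrt2$. This proves (c).

For (b), we check that every point with $r\ge\sqrt2$ has its height in $\overline J$. This is clear on the outer graph. A point before it has $0\le z\le z_+$ and $r\le u(z_+)$, so $[0,z_+)\subset J$. A point after it has $z_-\le z\le0$ and $r\le u(z_-)$, so $(z_-,0]\subset J$. Part (d) follows from these estimates.
\end{proof}

The next proof adapts the maximum principle in \cite[Proposition 7]{d26} to loops that need not close.

\begin{lemma}\label{lem:monotone}
Every tilted loop has $r_1\ge r_0$, with equality only if it is a simple closed geodesic.
\end{lemma}
\begin{proof}
If $z_e=0$, the loop is symmetric. Then $r_1=r_0$ and $z_1=-z_0$, so both heights vanish, and the loop is closed. It is simple by Lemma \ref{lem:shape}(a).

Suppose then that $z_e<0$ and $r_1\le r_0$. Let $g_1(r)$ be the first half and $g_2(r)$ the reflection of the second half. Both solve \eqref{eq:rgraph} on $(r_0,\rho)$. Let $\theta_i$ be their angles, and put
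\[
P_i=\tan\theta_i,\qquad v=\theta_2-\theta_1,\qquad\Delta=P_2-P_1.
\]
Then $v(r_0)\le0$, $v(\rho)=0$, and
\begin{equation}\label{eq:v}
v'=-m\Delta-\tfrac12(g_2-g_1).
\end{equation}
Near $\rho$ we have $m<0$ and $g_2>g_1$, so there $v\le0$ forces $v'<0$. As $v(\rho)=0$, we must have $v>0$ just before $\rho$. Thus $v/r$ has a positive interior maximum, where $v'=v/r$ and $v''\le0$.

Let bars denote averages over $i=1,2$. At the maximum, \eqref{eq:rgraph} gives
\[
\frac{v''}\Delta=2m^2\bar P^2+m\bar P\bar g+\frac1{r^2}-\frac mr\Theta,\qquad\Theta:=\frac v\Delta\Bigl(1+\frac{P_1^2+P_2^2}2\Bigr)=v\cot v+\frac{v\Delta}2.
\]
Completing the square and using $r^{-2}-m/r=\frac12$, we get
\[
\frac{v''}\Delta\ge\frac12-\frac{(g_1+g_2)^2}{32}-\frac mr(\Theta-1).
\]
Convexity of $\sec^2$ gives $\Theta\ge1$, and $v\cot v\le1$ gives $\Theta-1\le v\Delta/2$.

If $r\ge\sqrt2$, then $m\le0$, and the right side is positive by Lemma \ref{lem:shape}(b). If $r<\sqrt2$, then \eqref{eq:v} reads $m\Delta+v/r=\frac12(g_1-g_2)$, so
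\[
\frac mr(\Theta-1)\le\frac12\,m\Delta\cdot\frac vr\le\frac{(g_1-g_2)^2}{32}.
\]
The right side is then at least $\frac12-\frac1{16}(g_1^2+g_2^2)$, which is positive by Lemma \ref{lem:shape}(c). Both cases contradict $v''\le0$.
\end{proof}

\begin{lemma}\label{lem:compact}
For each $\delta>0$, the set of tilted loops with $r_0\ge\delta$ is compact. Consequently, there are constants, depending on $\delta$, such that the length $\ell$ of any such loop satisfies
\begin{equation}\label{eq:deficit}
\ell-2\le-c+C(r_1-r_0).
\end{equation}
\end{lemma}
\begin{proof}
Take a sequence of such loops whose first necks converge. The geodesic through the limiting neck is not the cylinder, since the loops turn back at height at most $2$. All the loops lie in $r\ge\delta$ and $|z|\le4$.

If $\rho\to\infty$, the first halves converge to a bounded concave solution $g$ of \eqref{eq:rgraph} on a half-line. Then $g'\ge0$, $rg'\to0$, and $g(\infty)>0$. So $\theta'\to-g(\infty)/2<0$, which is incompatible with $\theta\ge0$.

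Hence the loops stay in a compact set. They have bounded Euclidean length by convexity, so they converge smoothly. The limit is a tilted loop, because its critical points of $r$ are nondegenerate.

On this compact set, $r_1-r_0$ is continuous and nonnegative. Where it vanishes, $\ell<2$ by Lemma \ref{lem:monotone} and Proposition \ref{prop:angenent}. This gives \eqref{eq:deficit}.
\end{proof}

\subsection{Loops near the plane}
\begin{lemma}\label{lem:near}
There is $\delta_0>0$ such that every $x_0=(r_0,z_0)$ with $r_0>0$, $z_0\ge0$, and $|x_0|\le\delta_0$ is the first neck of a strictly tilted loop. With $\tau=\log(1/|x_0|)$, this loop satisfies
\[
\rho\asymp\sqrt\tau,\qquad r_1\asymp1/\tau,\qquad z_1\asymp r_1\log(1/r_1),\qquad\ell-2\le C/\sqrt\tau.
\]
Moreover, $\ell\to2$ as $x_0\to0$.
\end{lemma}
\begin{proof}
Use the coordinates of Lemma \ref{lem:plane}. In both charts, $q_\alpha\asymp\alpha$. By Lemma \ref{lem:turn}, the strand leaving $x_0$ has
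\[
\beta_2\asymp-r_0,\qquad\alpha_2\asymp\kappa:=z_0+r_0\log(1/r_0).
\]
Since $|\beta_2|=o(\kappa)$, Lemma \ref{lem:plane} gives $\beta_1\asymp-\kappa$ and $\alpha_1=O(\kappa)$. Note that $\log(1/\kappa)\asymp\tau$.

So the geodesic turns in the cone chart at a point with $|x|\asymp\sqrt\tau$, $p=-1$, and $q\asymp-1/\tau$. The returning strand has $\tilde\alpha_1\asymp-1/\tau$ and $\tilde\beta_1=O(\kappa)$. By Lemma \ref{lem:plane} again, $\tilde\beta_2\asymp1/\tau$ and $\tilde\alpha_2=O(1/\tau)$. Hence it reaches a neck with $T=(0,1)$, $r_1\asymp1/\tau$, and $z_1\asymp r_1\log(1/r_1)$.

Between the two necks, $r'$ can vanish only in the cone chart. There $q=O(1/\tau)$, so $r'$ vanishes only near the turn, with $T=(0,-1)$. Each such point is a maximum of $r$, so there is exactly one. At the turning point $r'=\sin q<0$, so the equator comes earlier, where $|x|'>0$. Hence $z_e<0$, and the loop is strictly tilted.

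Finally, the same estimates give $|z|\le C/\sqrt\tau$ on the whole loop. Each half is convex or concave, so
\[
\ell\le\int\sigma\,|dr|+\int\sigma\,|dz|\le2+C/\sqrt\tau.
\]
As $x_0\to0$, we also have $\int\sigma\,|dr|\to2$.
\end{proof}

\subsection{Closing up}
\begin{proof}[Proof of Theorem \ref{thm:tower}]
For $0<\xi<\sqrt2$, shoot a geodesic from $(\xi,0)$ with $T=(0,1)$. Fix $N$. By Lemma \ref{lem:near}, for small $\xi$ this geodesic begins with $N$ strictly tilted loops. Let $(0,\xi_N)$ be the largest interval on which this holds. By Lemma \ref{lem:compact}, $\xi_N<\sqrt2$, and at $\xi=\xi_N$ the geodesic begins with $N$ tilted loops. By openness, they are not all strictly tilted.

\emph{The geodesic closes.} Number the critical points of $r$ on this arc $0,\dotsc,2N$, and let $j\ge1$ be the first of height zero. The geodesic is symmetric about that point. If $1<j<2N$, then point $j+1$ is the mirror image of point $j-1$, whose height is nonzero, and this violates the tilt. If $j=1$, the first loop is closed and all the heights vanish.

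In all cases, then, the last neck lies on $z=0$. The arc and its mirror image form a closed geodesic. Let $\Sigma_N$ be the corresponding torus.

\emph{Its length.} We use the standard relation between action and area for a symplectic map. Let $L(\xi)$ be the total length of the $N$ loops, and let $x_N(\xi)=(r_N,z_N)$ be the last neck. The first variation formula gives
\[
dL=\sigma(x_N)\,dz_N.
\]
The curve $\xi\mapsto x_N(\xi)$ is simple, since tracing the geodesic backward recovers $\xi$. It lies in $z>0$ until it ends on $z=0$ at $\xi=\xi_N$. As $\xi\to0$, Lemma \ref{lem:near} gives $x_N\to0$ and $L\to2N$.

For small $\epsilon>0$, keep the part of this curve after its last visit to the line $r=\epsilon$. Close it with segments of the lines $r=\epsilon$ and $z=0$ to get a Jordan curve. By Stokes' theorem, the integral of $\sigma\,dz$ around it is at most $\iint|\partial_r\sigma|\,dr\,dz<\infty$ in absolute value. Letting $\epsilon\to0$, we obtain
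\begin{equation}\label{eq:action}
|L(\xi_N)-2N|\le C,
\end{equation}
with $C$ independent of $N$. In particular, $F(\Sigma_N)=4N+O(1)$.

\emph{All but boundedly many loops are near the plane.} Let $r_0\le r_1\le\dots\le r_N$ be the neck radii at $\xi=\xi_N$, and let $\ell_k$ be the length of the loop starting at the $k$th neck. Fix a small $\delta>0$. If $r_k\le\delta$, then by induction on $k$, Lemma \ref{lem:near} applies at the $k$th neck with $\tau\asymp\log(1/r_k)$. It gives
\begin{equation}\label{eq:recursion}
r_{k+1}\asymp\frac1{\log(1/r_k)},\qquad\ell_k-2\le C\sqrt{r_{k+1}}.
\end{equation}
In particular $r_{k+1}\ge2r_k$, so these loops contribute at most $C$ to $\sum(\ell_k-2)$.

Let $K$ be the number of remaining loops. By \eqref{eq:deficit}, they contribute at most $-cK+C$. Comparing with \eqref{eq:action}, we see that $K$ is bounded independently of $N$.

Thus \eqref{eq:recursion} holds for all $k<N-K$, and so $1/r_k\ge\exp(c/r_{k+1})$ for these $k$. Put $y_k=c/(2r_k)$. For small $\delta$, we get $y_k\ge e^{y_{k+1}}$ whenever $k+1<N-K$. Hence $1/r_0\ge\tow(N-C)$.

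The first equator has radius $\asymp\sqrt{\log(1/r_0)}$, so $r_{\max}\ge\tow(N-C)$ after increasing $C$. By Theorem \ref{thm:sharp}, the same holds for the index.
\end{proof}

\section{Future work}\label{sec:future}

\subsection{An effective bound}
Theorems \ref{thm:entropy} and \ref{thm:tower} give
\[
\tow(\lfloor\Lambda/4\rfloor-C)\le I(\Lambda)<\infty
\]
for large $\Lambda$. Is $I(\Lambda)\le\tow(\lceil C\Lambda\rceil)$? Our argument loses effectiveness in Proposition \ref{prop:chain}, where we know that $h$ is not identically zero but have no lower bound on its size. An effective version would seem to require a quantitative separation between the noncompact self-shrinkers of bounded entropy.

\subsection{Other self-shrinkers}
Does the entropy bound the index of every closed immersed self-shrinker in $\R^3$ of a given genus? By Theorem \ref{thm:tower}, any such bound must grow at least like a tower, already in genus one. It would also be natural to extend all three theorems to $SO(n)$-invariant hypersurfaces of $\R^{n+1}$.

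\end{document}
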